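\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\Pro}{\mathbf{P}}
\newcommand{\Es}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Id}{\mathbf{Id}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\title{A short proof of the asymptotic properties of the MLE for an autoregression with stationary Gaussian noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brouste, Cai and Kleptsyna showed that the Maximum Likelihood Estimator (MLE) in a stable autoregression of order $p$ with regular stationary Gaussian noise is consistent and asymptotically normal, with convergent moments. We give an elementary proof. It rests on one trace computation: whitening the noise moves the shift matrix by a bounded amount in Frobenius norm. The same argument gives, for every $p$, strong consistency and uniformity on compact sets.
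\end{abstract}

\section{Statement of the problem}
\subsection{Introduction}

For autoregressive (AR) models with white noise, the large sample theory goes back to Mann and Wald \cite{MW} (see also \cite{And,LW}). Convergence of the moments of the estimator is a separate question, because it requires control of the inverse of a random matrix (see, \textit{e.g.}, \cite{BP,CI}). For dependent Gaussian observations, the classical results on the Whittle estimator and on the MLE \cite{FT,Dah} need smoothness and growth conditions on the spectral density.

Brouste, Cai and Kleptsyna \cite{BCK} treated the AR($p$) model assuming only that the logarithm of the spectral density of the noise is integrable. They found that the MLE has the same limit law as under white noise. Their proof uses the Levinson--Durbin recursion to embed the whitened data in a $2p$-dimensional inhomogeneous Markov chain. It then expresses the Laplace transform of the observed information through a product of $4p\times4p$ matrices, and analyzes this product by spectral perturbation. The computation is done for a companion matrix with simple nonzero eigenvalues, the other cases being referred to a perturbation argument.

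Soltane \cite{Sol}, starting from that Markov chain and from the results of \cite{BCK}, compared the whitened data with an ordinary autoregression driven by the innovations. He obtained almost sure results, including strong consistency for every $p$, when the partial correlations of the noise satisfy $\beta_n^2=O(n^{-\gamma})$ for some $\gamma>1$. He also raised the question of removing this rate assumption.

Here we prove the theorems of \cite{BCK} without the Markov chain, the matrix products or the partial correlations. We keep the whitening of \cite{BCK} and, like \cite{Sol}, we compare with the white noise model. The difference is that the comparison is made between two deterministic triangular matrices, whose distance is bounded by computing a trace.

\subsection{Statement of the problem}

The observations $X^{(N)}=(X_1,\dots,X_N)^*$, where $*$ is transposition, follow the model
\begin{equation}\label{AR}
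X_n=\sum_{j=1}^p\vartheta_jX_{n-j}+\xi_n\quad(n\ge1),\qquad X_n=0\quad(n\le0).
\end{equation}
The noise $(\xi_n,\,n\in\mathbb Z)$ is centered, stationary and Gaussian. Its covariance
$\Es\,\xi_m\xi_{m+n}=\rho(n)=\int_{-\pi}^{\pi}e^{in\lambda}f_\xi(\lambda)\,d\lambda$
is known and positive definite, with $\rho(0)=1$. The noise is assumed to be regular:
\begin{equation}\label{reg}
\int_{-\pi}^{\pi}|\ln f_\xi(\lambda)|\,d\lambda<\infty .
\end{equation}
The MLE $\hat\vartheta_N$ is the point of $\R^p$ that maximizes the Lebesgue density $\mathcal L(\,\cdot\,,X^{(N)})$ of the sample.

We write $\|\cdot\|$ for the Euclidean norm and for the operator norm, and $\|B\|_F=(\tr B^*B)^{1/2}$ for the Frobenius norm. Recall that $\|B\|\le\|B\|_F$ and $\|ABC\|_F\le\|A\|\,\|B\|_F\|C\|$.

The theorems are stated in Section~\ref{Results}. Section~\ref{Prelim} writes the estimation error in terms of Gaussian quadratic forms, Section~\ref{Aux} estimates these forms, and Section~\ref{Proofs} concludes. Apart from elementary tools, we use only the Szeg\H{o}--Kolmogorov formula and, for Theorem~\ref{strong}, the strong law for martingales.

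\section{Results and illustrations}\label{Results}
\subsection{Results}

Let $b=(1,0,\dots,0)^*\in\R^p$. Let $A_0$ be the $p\times p$ companion matrix, with first row $(\vartheta_1,\dots,\vartheta_p)$, ones on the subdiagonal and zeros elsewhere. Denote its spectral radius by $r(\vartheta)$ and put $\Theta=\{\vartheta\in\R^p: r(\vartheta)<1\}$. For $\vartheta\in\Theta$, the Lyapunov equation $\I=A_0\I A_0^*+bb^*$ has the unique solution
\begin{equation}\label{info}
\I(\vartheta)=\sum_{k\ge0}A_0^k\,bb^*(A_0^*)^k .
\end{equation}

\begin{thm}\label{main}
Let $p\ge1$. For every $\vartheta\in\Theta$, we have $\hat\vartheta_N\to\vartheta$ almost surely and
\begin{equation}\label{clt}
\sqrt N(\hat\vartheta_N-\vartheta)\overset{law}{\Longrightarrow}\eta_\vartheta\sim\mathcal N\big(0,\I(\vartheta)^{-1}\big).
\end{equation}
For every compact $\K\subset\Theta$ and all $\nu>0$, $q>0$,
\begin{gather}
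\lim_{N\to\infty}\sup_{\vartheta\in\K}\Pro_\vartheta\big\{\|\hat\vartheta_N-\vartheta\|>\nu\big\}=0,\label{cons}\\
\lim_{N\to\infty}\sup_{\vartheta\in\K}\Big|\Es_\vartheta\big\|\sqrt N(\hat\vartheta_N-\vartheta)\big\|^q-\Es\|\eta_\vartheta\|^q\Big|=0.\label{mom}
\end{gather}
\end{thm}

For a first order model, strong consistency does not require stability.

\begin{thm}\label{strong}
If $p=1$, then $\hat\vartheta_N\to\vartheta$ almost surely for every $\vartheta\in\R$.
\end{thm}

\begin{rem}
Theorem~\ref{main} contains the main result, Theorem~2.1, of \cite{BCK}. Since $\I(\vartheta)^{-1}=1-\vartheta^2$ for $p=1$, the two statements together also contain Theorem~2.2 of \cite{BCK}. Uniformity and strong consistency are stated there for $p=1$ only. Theorem~\ref{main} also shows that the rate assumption of \cite{Sol} is not needed for strong consistency.
\end{rem}

\subsection{Examples}

The noise enters our estimates through a single number, $\kappa=\sigma_\infty^{-2}-1$, where $\sigma_\infty^2$ is the variance of $\xi_0$ given its whole past.

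\paragraph{MA(1) and AR(1) noises.} For a coefficient $\alpha\in(-1,1)$, one has $\kappa=\alpha^2$ in the moving average case and $\kappa=\alpha^2/(1-\alpha^2)$ in the autoregressive case.

\paragraph{Fractional Gaussian noise.} For a Hurst exponent $H\in(0,1)$, the spectral density is comparable to $|\lambda|^{1-2H}$. It may vanish or blow up at the origin, but \eqref{reg} holds and $\kappa$ is finite by \eqref{szego} below.

\section{Preliminaries}\label{Prelim}
\subsection{Stationary Gaussian sequences}

We usually suppress the dependence on $N$, and write $X$ and $\xi$ for the columns of the first $N$ terms. Let $\Gamma=\Gamma_N=(\rho(i-j))_{1\le i,j\le N}$. Let $\Gamma=LL^*$ be its Cholesky factorization, so that $L$ is lower triangular with positive diagonal $\sigma_1,\dots,\sigma_N$. The vector of normalized innovations
\[
\varepsilon=L^{-1}\xi
\]
is standard Gaussian. By stationarity,
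\[
\sigma_n^2=\operatorname{Var}(\xi_n\mid\xi_1,\dots,\xi_{n-1})=\operatorname{Var}(\xi_0\mid\xi_{-1},\dots,\xi_{1-n}),
\]
so $1=\sigma_1\ge\sigma_2\ge\cdots$ and $\sigma_n\to\sigma_\infty$. The Szeg\H{o}--Kolmogorov formula \cite[\S5.8]{BD} states that
\begin{equation}\label{szego}
\sigma_\infty^2=2\pi\exp\Big(\frac1{2\pi}\int_{-\pi}^{\pi}\ln f_\xi(\lambda)\,d\lambda\Big).
\end{equation}
Thus $\sigma_\infty>0$. This is our only use of \eqref{reg}.

\subsection{Model transformation}

Let $S$ be the $N\times N$ shift, $S(x_1,\dots,x_N)^*=(0,x_1,\dots,x_{N-1})^*$. In whitened coordinates it becomes
\[
T=L^{-1}SL .
\]
The matrix $T$ is strictly lower triangular, and its subdiagonal entries are
\begin{equation}\label{subdiag}
T_{n,n-1}=\sigma_{n-1}/\sigma_n\ge1,\qquad 2\le n\le N.
\end{equation}
Put $a(z)=1-\sum_{j=1}^p\vartheta_jz^j$ and, for $u\in\R^p$, put $u(z)=\sum_{j=1}^pu_jz^j$. Both $a(S)$ and $a(T)$ are lower triangular with unit diagonal, so we may define
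\[
G_u=u(T)\,a(T)^{-1},\qquad H_u=u(S)\,a(S)^{-1}.
\]
These matrices are strictly lower triangular and linear in $u$, and they coincide when the noise is white. Equation \eqref{AR} reads $a(S)X=\xi$, which gives
\begin{equation}\label{white}
L^{-1}a(S)X=\varepsilon,\qquad L^{-1}u(S)X=G_u\varepsilon .
\end{equation}

\subsection{Maximum Likelihood Estimator}

Let $\vartheta$ be the true parameter. The polynomial attached to $\vartheta+u$ is $a-u$, and $\det(a(S)-u(S))=1$. Hence, by \eqref{white},
\[
\ln\mathcal L(\vartheta+u,X)=-\tfrac12\|\varepsilon-G_u\varepsilon\|^2-\tfrac12\ln\det(2\pi\Gamma).
\]
Define a vector $\Delta_N\in\R^p$ and a symmetric $p\times p$ matrix $Q_N$ by
\begin{equation}\label{forms}
u^*\Delta_N=\frac{\varepsilon^*G_u\varepsilon}{\sqrt N},\qquad u^*Q_Nu=\frac{\|G_u\varepsilon\|^2}{N},\qquad u\in\R^p .
\end{equation}
If $N>p$ and $X_1\ne0$, the vectors $SX,\dots,S^pX$ are linearly independent. So for $N>p$ the matrix $Q_N$ is almost surely positive definite, and maximizing over $u$ gives
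\begin{equation}\label{error}
\sqrt N(\hat\vartheta_N-\vartheta)=Q_N^{-1}\Delta_N .
\end{equation}
This is the representation of the error in \cite{BCK}, written with matrices.

\section{Auxiliary results}\label{Aux}

The first lemma contains all that we need to know about the noise.

\begin{Lemma}\label{shift}
For every $N$, $\ \|T-S\|_F^2\le\sigma_N^{-2}-1\le\kappa$.
\end{Lemma}

\begin{proof}
Since $\Gamma$ is Toeplitz, $S\Gamma S^*$ is $\Gamma$ with its first row and first column replaced by zeros. Every row and every column of the array $\big((\Gamma^{-1})_{ij}\Gamma_{ij}\big)$ sums to $1$. Its $(1,1)$ entry is $(\Gamma^{-1})_{11}=\det\Gamma_{N-1}/\det\Gamma_N=\sigma_N^{-2}$. Therefore
\begin{equation}\label{trace}
\|T\|_F^2=\tr(\Gamma^{-1}S\Gamma S^*)=\sum_{i,j\ge2}(\Gamma^{-1})_{ij}\Gamma_{ij}=N-2+\sigma_N^{-2}.
\end{equation}
Moreover $\|S\|_F^2=N-1$, and $\tr(S^*T)\ge N-1$ by \eqref{subdiag}. It remains to substitute in $\|T-S\|_F^2=\|T\|_F^2-2\tr(S^*T)+\|S\|_F^2$.
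\end{proof}

\begin{rem}
The link between \eqref{reg} and Hilbert--Schmidt perturbations of a shift is familiar in the theory of orthogonal polynomials on the unit circle, where $T$ is a close relative of the GGT matrix (see \cite[Chapter~4]{Sim}). No result on that matrix is used here.
\end{rem}

For the rest of this section, fix a compact $\K\subset\Theta$. The letters $c,C$ denote positive constants that depend only on $p$, $\K$ and $\kappa$, and may change from line to line.

\begin{Lemma}\label{compare}
The matrix $\I(\vartheta)$ is positive definite and continuous on $\K$. For all $N$, $\vartheta\in\K$ and $u\in\R^p$,
\begin{equation}\label{Gbounds}
\|G_u\|\le C\|u\|,\qquad \Big|\,\|G_u\|_F-\sqrt{N\,u^*\I(\vartheta)u}\,\Big|\le C\|u\| .
\end{equation}
\end{Lemma}

\begin{proof}
We may take $\|u\|=1$. We first check \eqref{Gbounds} for $H_u$, and then show that $\|G_u-H_u\|_F\le C$.

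\emph{White noise.} Choose $\tau$ with $\max_\K r<\tau<1$. Cauchy's formula on the circle $|z|=\tau$ gives $\|A_0^k\|\le C\tau^k$ on $\K$. Thus \eqref{info} converges uniformly and $\I$ is continuous. From $(\Id-zA_0)(1,z,\dots,z^{p-1})^*=a(z)b$ we get
\[
\frac1{a(z)}=\sum_{k\ge0}(b^*A_0^kb)z^k,\qquad \frac{u(z)}{a(z)}=\sum_{k\ge1}h_kz^k,\quad h_k=u^*A_0^{k-1}b .
\]
In particular $u^*\I(\vartheta)u=\sum h_k^2$, which is positive because $u(z)\not\equiv0$. Substituting $S$ for $z$ and using $\|S\|\le1$, we obtain $\|a(S)^{-1}\|\le C$ and $\|H_u\|\le C$. For $k<N$, the $k$-th subdiagonal of $H_u$ consists of $N-k$ copies of $h_k$, so
\[
0\le N\,u^*\I(\vartheta)u-\|H_u\|_F^2=\sum_{k\ge1}\min(k,N)\,h_k^2\le C .
\]
Hence $H_u$ satisfies \eqref{Gbounds}.

\emph{Comparison.} Lemma~\ref{shift} gives $\|T\|\le1+\sqrt\kappa$. Together with the identity $T^j-S^j=\sum_{i=0}^{j-1}T^i(T-S)S^{j-1-i}$ for $j\le p$, it then gives
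\[
\|a(T)-a(S)\|_F+\|u(T)-u(S)\|_F\le C .
\]
So $a(T)=a(S)(\Id+D)$, where $D=a(S)^{-1}(a(T)-a(S))$ is strictly lower triangular and $\|D\|_F\le C$. The eigenvalues $\lambda_i$ of $(\Id+D)^*(\Id+D)$ have product $1$ and sum $N+\|D\|_F^2$, whence
\[
\sum_{i=1}^N(\lambda_i-1-\ln\lambda_i)=\|D\|_F^2 .
\]
Every term is nonnegative, so $-\ln\lambda_i\le1+\|D\|_F^2$ for each $i$. In other words, $\|(\Id+D)^{-1}\|^2\le\exp(1+\|D\|_F^2)$, which is a case of Carleman's inequality \cite{Car}. Consequently $\|a(T)^{-1}\|\le C$, and
\[
G_u-H_u=\Big[u(T)-u(S)-H_u\big(a(T)-a(S)\big)\Big]a(T)^{-1}
\]
has Frobenius norm at most $C$.
\end{proof}

From here on, the proof of Theorem~\ref{main} uses only Lemma~\ref{compare} and the strict triangularity of $G_u$. We need the standard formula
\begin{equation}\label{gauss}
\Es\exp(\varepsilon^*B\varepsilon)=\prod_{i=1}^N(1-2x_i)^{-1/2},
\end{equation}
valid for a symmetric matrix $B$ with eigenvalues $x_i<1/2$, and the following classical consequence. Say that a sequence $(U_N)$ has \emph{bounded moments} if $\limsup_N\Es|U_N|^q<\infty$ for every $q>0$. Sums and products of such sequences have bounded moments.

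\begin{Lemma}\label{quad}
Let $B_N$ be symmetric $N\times N$ matrices with $\sup_N\|B_N\|<\infty$, and let $U_N=(\varepsilon^*B_N\varepsilon-\tr B_N)/\sqrt N$. Then $(U_N)$ has bounded moments and, for each fixed $t\in\R$,
\[
\ln\Es\,e^{tU_N}=t^2\,\|B_N\|_F^2/N+O(N^{-1/2}),\qquad N\to\infty .
\]
\end{Lemma}

\begin{proof}
The $N$ eigenvalues $x_i$ of $tB_N/\sqrt N$ are uniformly $O(N^{-1/2})$. For large $N$, by \eqref{gauss}, the left side equals $\sum_i\big(-\tfrac12\ln(1-2x_i)-x_i\big)=\sum_i\big(x_i^2+O(|x_i|^3)\big)$. This proves the expansion. Since $\|B_N\|_F^2\le N\|B_N\|^2$, taking $t=\pm1$ bounds the moments.
\end{proof}

The last lemma controls the inverse in \eqref{error}. It is a $p$-dimensional form of the usual device of getting negative moments by integrating a Laplace transform.

\begin{Lemma}\label{negative}
For every $q\ge1$, $\ \limsup_{N}\,\sup_{\vartheta\in\K}\Es_\vartheta(\det Q_N)^{-q/2}<\infty$.
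\end{Lemma}

\begin{proof}
By Lemma~\ref{compare} there are constants $c,C$, now fixed, such that for all large $N$, all $\vartheta\in\K$ and all $u\ne0$, the eigenvalues $s_i$ of $G_u^*G_u$ satisfy
\[
0\le s_i\le C\|u\|^2,\qquad \sum_i s_i\ge cN\|u\|^2 .
\]
By concavity, $\ln(1+qs_i/N)\ge\frac{s_i}{C\|u\|^2}\ln(1+qC\|u\|^2/N)$. With $m=cN/(2qC)$, formula \eqref{gauss} therefore gives
\[
\Big(\Es_\vartheta\,e^{-q\,u^*Q_Nu/2}\Big)^{1/q}=\prod_i\Big(1+\frac{qs_i}{N}\Big)^{-1/(2q)}\le\Big(1+\frac{c\|u\|^2}{2m}\Big)^{-m}.
\]
The right side decreases in $m$, and $m\ge p$ for large $N$. Apply Minkowski's integral inequality in $L^q(\Pro_\vartheta)$ to the identity $(2\pi)^{p/2}(\det Q_N)^{-1/2}=\int_{\R^p}e^{-u^*Q_Nu/2}\,du$. We obtain
\[
(2\pi)^{p/2}\Big(\Es_\vartheta(\det Q_N)^{-q/2}\Big)^{1/q}\le\int_{\R^p}\Big(1+\frac{c\|u\|^2}{2p}\Big)^{-p}du<\infty .\qedhere
\]
\end{proof}

\section{Proofs}\label{Proofs}
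\subsection{Proof of Theorem~\ref{main}}

To get uniformity at the same time, let the sample of size $N$ have true parameter $\vartheta^{(N)}\in\K$, where $\vartheta^{(N)}\to\vartheta$. Fix $u\in\R^p$. By Lemma~\ref{compare}, $\|G_u\|$ is bounded and $\|G_u\|_F^2/N\to u^*\I(\vartheta)u$. We apply Lemma~\ref{quad} twice.

First take $B_N=(G_u+G_u^*)/2$. Strict triangularity gives $\tr G_u=\tr G_u^2=0$, so $U_N=u^*\Delta_N$ and $\|B_N\|_F^2=\|G_u\|_F^2/2$. Thus
\[
\Es\,e^{t\,u^*\Delta_N}\to e^{t^2u^*\I(\vartheta)u/2},\qquad t\in\R .
\]
Since $u$ is arbitrary, $\Delta_N$ converges in law to $\mathcal N(0,\I(\vartheta))$, and its entries have bounded moments.

Next take $B_N=G_u^*G_u$. Then
\[
u^*Q_Nu=\|G_u\|_F^2/N+U_N/\sqrt N .
\]
By polarization, $Q_N\to\I(\vartheta)$ in probability, and the entries of $Q_N$ have bounded moments.

By \eqref{error} and Slutsky's lemma,
\[
\sqrt N(\hat\vartheta_N-\vartheta^{(N)})=Q_N^{-1}\Delta_N\overset{law}{\Longrightarrow}\eta_\vartheta .
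\]
A constant sequence $\vartheta^{(N)}$ gives \eqref{clt}. By Cramer's rule, each entry of $Q_N^{-1}\Delta_N$ is a fixed polynomial in the entries of $Q_N$ and $\Delta_N$, divided by $\det Q_N$. It therefore has bounded moments, by Lemma~\ref{negative}. Uniform integrability now yields, for every $q>0$,
\[
\Es_{\vartheta^{(N)}}\big\|\sqrt N(\hat\vartheta_N-\vartheta^{(N)})\big\|^q\to\Es\|\eta_\vartheta\|^q .
\]
This holds along every convergent sequence in the compact set $\K$, and $\Es\|\eta_\vartheta\|^q$ is continuous in $\vartheta$. So the convergence is uniform on $\K$, which is \eqref{mom}.

Finally, \eqref{mom} with $q=4$ and Markov's inequality give
\[
\sup_{\vartheta\in\K}\Pro_\vartheta\big\{\|\hat\vartheta_N-\vartheta\|>\nu\big\}=O(N^{-2}).
\]
This proves \eqref{cons} and, by the Borel--Cantelli lemma, the almost sure convergence. \qed

\subsection{Proof of Theorem~\ref{strong}}

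Let $p=1$ and $W=G_1\varepsilon=L^{-1}SX$. The Cholesky factors for different $N$ are nested, so $\varepsilon_n$ and $W_n$ do not depend on $N\ge n$. Also, $W_n$ is a linear combination of $\varepsilon_1,\dots,\varepsilon_{n-1}$. Hence $M_N=\sum_{n\le N}W_n\varepsilon_n$ is a square integrable martingale with bracket $\langle M\rangle_N=\sum_{n\le N}W_n^2$, and \eqref{error} reads $\hat\vartheta_N-\vartheta=M_N/\langle M\rangle_N$. The strong law for square integrable martingales \cite[\S12.14]{Wil} says that this ratio tends to zero almost surely on $\{\langle M\rangle_\infty=\infty\}$. As in \cite{BCK}, it remains to show that this event has probability one.

The matrix $G_1=T+\vartheta T^2+\vartheta^2T^3+\cdots$ has the same subdiagonal as $T$. By \eqref{subdiag}, $(W_2,\dots,W_N)$ is the image of $(\varepsilon_1,\dots,\varepsilon_{N-1})$ under a triangular matrix of determinant at least $1$. Its density is therefore at most $(2\pi)^{-(N-1)/2}$, and
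\[
\Es_\vartheta\,e^{-\pi\langle M\rangle_N}\le(2\pi)^{-(N-1)/2}\int_{\R^{N-1}}e^{-\pi\|w\|^2}dw=(2\pi)^{-(N-1)/2}\to0 .
\]
Since $\langle M\rangle_N$ is nondecreasing, $\langle M\rangle_\infty=\infty$ almost surely. \qed

\begin{rem}
The last proof does not use \eqref{reg}. On the other hand, some lower bound on $\sigma_N$ is needed for the Fisher information to behave as under white noise. Indeed, for $p=1$ and $\vartheta=0$, identity \eqref{trace} shows that this information is exactly $\Es_0\langle M\rangle_N=N-2+\sigma_N^{-2}$.
\end{rem}

\end{document}
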